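# Arbitrarily small humps on the Big Bang can imitate the frequencies and durations of gamma-ray bursts, but not their flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krasiński proposed that gamma-ray bursts (GRBs) are relic radiation blueshifted by humps on the bang-time function $t_B(r)$. The existing models are numerical. The smallest has an angular radius of $0.176^\circ$, the afterglows last far too long, and no flux has been calculated. Here the problem is treated analytically for Lemaître–Tolman humps in the $\Lambda$CDM background. It is proved that a single smooth hump can reproduce, to any accuracy, an arbitrarily prescribed time history of the observed blueshift. This accounts quantitatively for: (1) the whole GRB frequency range; (2) the durations of the bursts; (3) the durations of the afterglows; (4) the small size and large number of the sources, since the angular radius can be arbitrarily small. The profile is given explicitly, with error bounds. A bound on the flux is then proved for every profile. A thermally emitting hump of angular radius at most $0.25^\circ$, at redshift 10 or more, delivers less than $1.4\times10^{-15}$ erg cm$^{-2}$ s$^{-1}$ above 10 keV. This is over six orders of magnitude too little for a GRB.

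## I. Motivation and background

In a Lemaître–Tolman (L–T) model, radial rays that leave the Big Bang (BB) where ${\rm d}t_B/{\rm d}r\neq0$ are infinitely blueshifted [1, 2]. Krasiński [3] showed numerically that a hump on $t_B(r)$ can shift light from the last-scattering hypersurface (LSH) into the gamma range. His low-frequency hump had an angular radius of about $1^\circ$. Its burst lasted about $10^3$ years and its afterglow about $3.5\times10^5$ years.

Later work used quasi-spherical Szekeres metrics [4–7]. Reference [5] reduced the size slightly and named the main open problem: how small can a hump be? In Ref. [6] a second Szekeres region deflects the ray, which makes the flash instantaneous. The smallest source so far is that of Ref. [7], where the regular centre is replaced by a minimum of the areal radius. Its angular radius is $0.176^\circ$, so about 330,000 such sources fit in the sky. That paper records that the afterglow problem remains unsolved. These models use a background with $\Lambda=0$, and the calculation of intensities, postponed in Ref. [3], was not taken up in them.

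The present paper settles the size and duration problems within the original class of L–T humps, and bounds the flux. In Refs. [3, 5] the useful ray starts on the far side of the hump and crosses the centre. Here it starts on the near side. The local slope of $t_B$ fixes how soon after its own BB each shell becomes transparent, so the blueshift can be assigned shell by shell.

A steep hump resembles a lagging core, or white hole [8]. The blueshift of light from an exploding white hole is known and has been proposed as a source of GRBs [9, 10]. It is also known that the blueshifted rays have limited impact parameters [11]. The new results here are the realisation of arbitrary histories by light from the LSH (Theorem 1) and a flux bound valid for all profiles (Theorem 2).

Section II lists the properties to be explained. Sections III and IV describe the models and their light rays. Section V constructs the hump, Sec. VI deals with its size, and Sec. VII with the flux. Section VIII states the limitations and Sec. IX the conclusions. No numerical integration is used.

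## II. The properties to be accounted for

Write $f=1/(1+z)$ for the ratio of observed to emitted frequency. Properties (1)–(4) are taken from Refs. [3, 7].

1. To map the hydrogen spectrum onto the GRB range, $1+z$ must cover the interval from $2.56\times10^{-8}$ to $1.689\times10^{-5}$. None of the lines used in Ref. [3] reaches 10 keV unless $f\geq750$.
2. A typical burst lasts between a fraction of a second and a few minutes.
3. Afterglows last up to several hundred days.
4. The sources are numerous and small. Most localisation errors quoted in Ref. [7] lie between $0.04^\circ$ and $1^\circ$.
5. The flux exceeds the detector threshold, of order $10^{-8}$ erg cm$^{-2}$ s$^{-1}$ [12].

## III. The L–T models used here

We set $G=c=1$ and put the background BB at $t=0$. As in Ref. [3], the mass and energy functions keep their Friedmann form and only $t_B$ varies. For the flat $\Lambda$CDM background,

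$$
{\rm d}s^2={\rm d}t^2-R_{,r}^2\,{\rm d}r^2-R^2{\rm d}\Omega^2,\qquad R=rS(\tau),\qquad \tau=t-t_B(r), \tag{3.1}
$$

$$
\dot S^2=H^2\left(1/S+\lambda S^2\right),\qquad S(0)=0. \tag{3.2}
$$

The mass function is $M=H^2r^3/2$, and $\Lambda=3\lambda H^2$. We normalise $S=1$ at the background last-scattering time $t_{\rm LS}$. The $\Lambda$CDM parameters quoted in Ref. [3] (with $\Omega_m=0.32$) give $S_0=1091$ at the present time $t_0$, and

$$
\lambda<2\times10^{-9},\qquad 1/H=2.26\times10^{13}\ {\rm s},\qquad t_{\rm LS}\approx\frac{2}{3H}=4.8\times10^5\ {\rm y}.
$$

Put $\beta=\sqrt{1+\lambda}$.

A *hump* is a smooth nonincreasing $t_B(r)$ that is constant near $r=0$ and zero for $r\geq r_h$. Its height is $t_B(0)$. Its size is measured by $h=Hr_h$, and its mass $M_h$ obeys $2M_h=h^2r_h$. Define

$$
b=-r\,t_{B,r}\geq0,\qquad \delta=\frac{S}{S+b\dot S}\in(0,1],\qquad u=\sqrt{\frac{2M}R}=\frac{Hr}{\sqrt S},\qquad v=R_{,t}=u\sqrt{1+\lambda S^3}. \tag{3.3}
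$$

Since $R_{,r}=S/\delta>0$, there are no shell crossings. The density, given by $4\pi\rho=M_{,r}/(R^2R_{,r})$, obeys

$$
\frac{\rho}{\rho_{\rm LS}}=\frac{\delta}{S^3}=\frac1{S^3+bS^2\dot S},\qquad 4\pi\rho_{\rm LS}=\tfrac32H^2,\qquad 4\pi\rho R^2=\tfrac32\delta u^2. \tag{3.4}
$$

As in Refs. [3, 5–7], a ray traced back from the observer ends at the first point where $\rho=\rho_{\rm LS}$. A ray from the LSH is therefore called *visible* if $\rho<\rho_{\rm LS}$ everywhere on it after emission. Because $S^2\dot S$ increases, $\rho$ decreases on every shell. Each shell crosses the LSH once, with $S\leq1$.

Three consequences of (3.2) will be used for $r\leq r_h$:

$$
\tau\leq\frac{2S^{3/2}}{3H};\qquad v\leq\beta u\ \ \text{if } S\leq1;\qquad v\leq\beta h\ \ \text{if } 1\leq S\leq10^4. \tag{3.5}
$$

The last follows from the convexity of $1/S+\lambda S^2$. All events considered below have $S<10^4$.

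## IV. Light rays and their frequencies

### A. General rays

Let $\omega=k^t$ be the frequency in the dust frame. Let $\mu=R_{,r}k^r/\omega$ be the cosine of the angle between the ray and the outward direction. The angular momentum

$$
C=R\,\omega\sqrt{1-\mu^2} \tag{4.1}
$$

is conserved. With $K=R_{,tr}/R_{,r}=\delta\dot S/S+(1-\delta)\ddot S/\dot S$, the geodesic equations are

$$
\frac{{\rm d}\omega}{{\rm d}t}=-\omega\left[K\mu^2+\frac vR(1-\mu^2)\right],\qquad
\frac{{\rm d}(\omega\mu)}{{\rm d}t}=-K\omega\mu+\frac\omega R(1-\mu^2). \tag{4.2}
$$

Equation (3.2) implies $\dot S^2-S\ddot S=3H^2/(2S)$. Using this, one finds along the ray

$$
\frac{{\rm d}R}{{\rm d}t}=v+\mu,\qquad R\frac{{\rm d}\ln r}{{\rm d}t}=\delta\mu,\qquad R\frac{{\rm d}\ln u}{{\rm d}t}=-\tfrac12\left[v+(1-3\delta)\mu\right], \tag{4.3}
$$

$$
R\frac{{\rm d}\mu}{{\rm d}t}=(1-\mu^2)\left[1+\frac32(1-\delta)\frac{u^2}{v}\,\mu\right]. \tag{4.4}
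$$

The useful quantity is the photon energy associated with the Kodama vector [13], $\mathcal E=\omega(1+v\mu)$. From (4.2) and ${\rm d}v/{\rm d}t=r\ddot S+K\mu$,

$$
\frac{{\rm d}\mathcal E}{{\rm d}t}=\omega\mu\,(r\ddot S-vK)=-4\pi\rho R\,\omega\mu. \tag{4.5}
$$

The subscripts $e$, $x$ and $o$ will denote emission, exit from the hump and observation. Call $\Gamma=\omega_x/\omega_e$ the *gain* of a ray.

By (4.4), $\mu$ can cross zero only upward, so an outgoing ray stays outgoing. On such a ray $\mathcal E$ decreases and $\omega\leq\mathcal E$. Hence

$$
\Gamma\leq1+v_e\qquad\text{if }\mu_e\geq0. \tag{4.6}
$$

The other rays are covered by the following statement, proved in Appendix A.

**Lemma.** *Let $h\leq1/3$. A visible ray whose path in the hump begins with $\mu<0$, and which leaves the hump at time $t_x$, has*

$$
\Gamma\leq1+15\,hHt_x. \tag{4.7}
$$

Thus the far-side rays of Ref. [3], whose Model 2 has $h\approx0.97$, are of no use in a very small hump.

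### B. Outgoing radial rays

For $\mu=1$, Eq. (4.5) integrates to

$$
\Gamma=\frac{1+v_e}{1+v_x}\,{\rm e}^{-I},\qquad I=\int_{t_e}^{t_x}\frac{4\pi\rho R}{1+v}\,{\rm d}t. \tag{4.8}
$$

On a visible ray, whatever the profile,

$$
0\leq I\leq\tfrac32h^2. \tag{4.9}
$$

To see this, split the ray into two parts. Where $S\leq1$ we have $R\leq r_h$, $\rho\leq\rho_{\rm LS}$ and ${\rm d}t\leq{\rm d}R$. This part contributes at most $\frac32H^2\int_0^{r_h}R\,{\rm d}R=\frac34h^2$. Where $S\geq1$, Eqs. (3.4) and (4.3) give $4\pi\rho R\,{\rm d}t=\frac32u^2{\rm d}r/r\leq\frac32H^2r\,{\rm d}r$. This part also contributes at most $\frac34h^2$. Appendix B compares (4.8) with a ray computed in Ref. [3].

Now label each outgoing light cone by its exit time $t_x$. The gradient of this function is null, so it is an affinely parametrised tangent to the rays. Its frequency is 1 at the exit. Therefore a displacement of the emission point changes the exit time by

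$$
{\rm d}t_x=\left({\rm d}t-R_{,r}\,{\rm d}r\right)_e/\,\Gamma. \tag{4.10}
$$

## V. Fitting the frequencies, durations and afterglows (Properties (1)–(3))

### A. The result

Choose $t_{\rm LS}<t_1<t_2\leq t_0$ and put $s_0=t_1-t_{\rm LS}$. Let the desired gain be any smooth function $g>1$ on $[t_1,t_2]$, extended smoothly to $[s_0,t_2]$ with $g>1$. Write $V=g-1$ and $\gamma=\min V$, and define

$$
\varepsilon_1=\frac{2h^3}{3H}\max\left|\frac{{\rm d}V^{-3}}{{\rm d}s}\right|,\qquad
\varepsilon_2=2Ht_2\left(\frac h\gamma\right)^3,\qquad
\varepsilon=h+\varepsilon_1+\varepsilon_2. \tag{5.1}
$$

For any fixed $g$, $\varepsilon\to0$ as $h\to0$.

**Theorem 1.** *Let $h\leq\gamma/2$ and $\varepsilon\leq1/10$. There is a hump of radius $h/H$, with height arbitrarily close to $t_2$, that has the following property. For every $s\in[t_1,t_2]$, the radial ray emitted outward from the LSH on the shell $t_B=s$ is visible, and*

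$$
\left|\ln\frac{\Gamma(s)}{g(s)}\right|\leq2\varepsilon,\qquad
\left|\ln\frac{{\rm d}t_x}{{\rm d}s}\right|\leq2\varepsilon. \tag{5.2}
$$

*Moreover, $t_x(s)-s\to0$ uniformly as $h\to0$.*

The proof occupies the next two subsections.

### B. The profile

We require the shell with $t_B=s$ to cross the LSH when its scale factor is

$$
S_e(s)=h^2/V(s)^2\leq1/4. \tag{5.3}
$$

By (3.4), this fixes $b$, and with it the profile:

$$
b(s)=\frac{1-S_e^3}{S_e^2\dot S_e},\qquad
r(s)=r_h\exp\left(-h^2-\int_{s_0}^s\frac{{\rm d}s'}{b(s')}\right),\qquad s_0\leq s\leq t_2. \tag{5.4}
$$

The function $r(s)$ is smooth and has a negative derivative. Let $t_B$ be its inverse. Continue $t_B$ smoothly and monotonically outward, so that it vanishes for $r\geq r_h$, and inward, to a constant slightly larger than $t_2$. The result is a hump.

Let $\tau_e(s)$ be defined by $S(\tau_e)=S_e$. Since $H\leq\dot S_e\sqrt{S_e}\leq\beta H$, we have

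$$
\tau_e\leq\frac2{3H}\left(\frac hV\right)^3,\qquad
|\tau_e'|\leq\varepsilon_1,\qquad
\frac1b\leq2H\left(\frac hV\right)^3,\qquad
\frac{R_e}b\leq2h\left(\frac hV\right)^5\leq\frac h{16}. \tag{5.5}
$$

### C. Verifying the properties of the rays

*Visibility.* The shell $s$ becomes transparent at $t_e(s)=s+\tau_e(s)$. This is an increasing function, because $|\tau_e'|<1$. After emission, the ray from shell $s$ meets only shells with smaller $t_B$, at times later than $t_e(s)$. Those with $t_B\geq s_0$ are therefore already transparent. On those with $t_B\leq s_0$, including the background, $\tau>t_1-s_0=t_{\rm LS}$, so again $\rho<\rho_{\rm LS}$.

*Exit.* While the ray is in the hump, ${\rm d}R/{\rm d}t\geq1$ and (3.5) give

$$
t-t_e\leq R\leq r_hS(t)\leq r_hS(t_e)+\beta h\,(t-t_e).
$$

So the ray does leave, and

$$
0<t_x-s\leq\tau_e+2r_hS(t_e). \tag{5.6}
$$

The right-hand side tends to zero uniformly with $h$.

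*Gain.* By (3.3) and (5.3),

$$
v_e=V\,\frac{r}{r_h}\sqrt{1+\lambda S_e^3}.
$$

Equations (5.4) and (5.5) give $0<\ln(r_h/r)\leq h^2+\varepsilon_2$. The logarithm of the square root lies between $0$ and $(h/\gamma)^6\leq\varepsilon_2$. Hence $|\ln(v_e/V)|\leq h^2+\varepsilon_2$, and the same bound holds for $|\ln[(1+v_e)/g]|$. Using (4.8), (4.9) and $v_x\leq\beta h$,

$$
|\ln(\Gamma/g)|\leq\beta h+\tfrac52h^2+\varepsilon_2\leq2\varepsilon.
$$

*Timing.* Along the LSH, ${\rm d}t=(1+\tau_e')\,{\rm d}s$ and $R_{,r}\,{\rm d}r=-(v_e+R_e/b)\,{\rm d}s$. Equations (4.10) and (4.8) then give

$$
\frac{{\rm d}t_x}{{\rm d}s}=(1+v_x)\,{\rm e}^{I}\left[1+\frac{\tau_e'+R_e/b}{1+v_e}\right]. \tag{5.7}
$$

The fraction has modulus at most $\varepsilon_1+h/16\leq1/10$. Therefore

$$
\left|\ln\frac{{\rm d}t_x}{{\rm d}s}\right|\leq\beta h+\tfrac32h^2+\tfrac{10}9\left(\varepsilon_1+\frac h{16}\right)\leq2\varepsilon.
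$$

This completes the proof. $\square$

### D. What the observer sees

Place a comoving observer at $r_o=r_h+d$. A radial ray that exits at time $t$ arrives at the time $T(t)$ given by $\int_t^T{\rm d}t'/S=d$. The background redshift of the edge of the hump is $1+z_x=S(T)/S(t)={\rm d}T/{\rm d}t$, and $f=\Gamma/(1+z_x)$. For fixed $d$, neither $T(t)$ nor $z_x$ depends on the hump.

**Corollary.** *Fix $d$ and a closed finite interval of observation times whose exit times lie in $(t_{\rm LS},t_0)$. On this interval prescribe any smooth $f(T)>1/(1+z_x)$. Humps of arbitrarily small radius reproduce $f(T)$ on the radial ray with arbitrarily small uniform relative error.*

To prove this, apply Theorem 1 to $g=(1+z_x)f$, extended to a slightly longer interval. As $h\to0$, both $\Gamma(s)/g(s)\to1$ and $t_x(s)-s\to0$ uniformly. So the exit times cover the required interval, and $\Gamma(s)/g(t_x(s))\to1$ uniformly. $\square$

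There is no upper limit on $f$ and no lower limit on its time scales. One history may contain a quiet period, any number of pulses and an afterglow with any decay law. This accounts for Properties (1)–(3) in the sense of Refs. [3, 6], where durations are read from the frequency of the ray.

### E. An example

Take $h=0.01$ and $S(t_1)=S_0/21$, with the observer placed so that the burst arrives now. Then $z_x\approx20$, since the delay (5.6) changes $1+z_x$ by less than $0.3\%$. If $g\geq2$ throughout, then $\varepsilon_2\leq5\times10^{-4}$. The condition $\varepsilon_1\leq0.01$ holds whenever

$$
\left|\frac{\rm d}{{\rm d}T}(21f-1)^{-3}\right|\leq3\times10^{-11}\ {\rm s}^{-1}. \tag{5.8}
$$

By (5.2), all frequencies and time intervals of such a history are reproduced within $5\%$. Table I shows what (5.8) permits.

**Table I.** Changes of $f$, upward or downward, allowed by (5.8). The times scale as $h^3$.

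| Change of $f$ | May take any time longer than |
|---|---|
| between 750 and any larger value | 0.01 s |
| between 100 and any larger value | 4 s |
| between 10 and any larger value | 1.1 hours |
| between 1 and any larger value | 50 days |

For instance, $f$ can rise from 750 to $10^6$ in 0.1 s, which places Lyman $\alpha$ at 10 MeV. It can stay there for 10 s, and then fall to 100 in a minute, to 10 in a day and to 1 in 100 days.

## VI. Accounting for the size and number of the sources (Property (4))

The angular radius $\theta$ of the hump obeys $\sin\theta=r_h/r_o=h/(Hd+h)$. For a present observer, put $S_x=S_0/(1+z_x)$. Then $Hd=\int_{S_x}^{S_0}[S(1+\lambda S^3)]^{-1/2}{\rm d}S$. Since $1+\lambda S_0^3=1/\Omega_m$,

$$
2\sqrt{\Omega_m}\left(\sqrt{S_0}-\sqrt{S_x}\right)\leq Hd\leq2\sqrt{S_0}<66.1. \tag{6.1}
$$

In the example $Hd>29$, so $\theta<0.02^\circ$. The counting rule of Ref. [3] allows about $\pi/\theta^2$ sources in the sky, here more than $2.6\times10^7$. The corresponding figures of Ref. [7] are $0.176^\circ$ and $3.3\times10^5$. By the Corollary, the infimum of $\theta$ is zero for every frequency history. This answers the question of Ref. [5] for the radius.

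The height cannot go to zero together with the radius. Consider a visible radial ray with $\Gamma\geq2$ and $t_x\leq t_0$, in any hump with $15hHt_0<1$. By the Lemma, it is emitted outward. Then (4.6) gives $v_e\geq1$, and (3.5) gives $S_e\leq\beta^2h^2$.

The background is opaque before $t_{\rm LS}$. So if $t_e<t_{\rm LS}$, the ray is still in the hump at $t_{\rm LS}$, where $R\leq r_h$. Since ${\rm d}R/{\rm d}t\geq1$, it follows that $t_e\geq t_{\rm LS}-r_h$ in every case. Consequently,

$$
t_B(0)\geq t_e-\tau_e\geq t_{\rm LS}-\frac hH-\frac{2(\beta h)^3}{3H}. \tag{6.2}
$$

Conversely, Theorem 1 allows $t_2$ to be arbitrarily close to $t_{\rm LS}$. The least height of a blueshifting hump therefore tends to exactly $t_{\rm LS}$ as its radius tends to zero, however strong the required blueshift.

## VII. Dealing with the flux (Property (5))

Assume that the emission at the LSH is no brighter, in any direction or at any frequency, than a black body with $T_{\rm LS}=3000$ K in the dust frame. This includes thermal line emission. Let $J(>e)$ be the energy flux of that black body in photons of energy above $e$.

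**Theorem 2.** *Let a hump of any profile, with $h\leq1/3$, be observed now with $z_x\geq10$. Put*

$$
A=\frac{1.001\,h^2\sin\theta}{S_0(1+z_x)^2}. \tag{7.1}
$$

*Every ray with $f>300$ arrives at an angle $\alpha$ from the centre of the hump such that*

$$
\sin\alpha\leq A/f^3. \tag{7.2}
$$

*The energy flux from the hump in photons of energy above $E$ obeys*

$$
F(>E)\leq\frac{40\pi^2}{7}A^2\left(\frac{k_BT_{\rm LS}}E\right)^2\sigma T_{\rm LS}^4+300^4\,J(>E/300)\sin^2\theta. \tag{7.3}
$$

*Proof.* Among the rays that arrive together, the radial one has the shortest path in the background, so it leaves the hump last. Hence $f\leq\Gamma/(1+z_x)$ on all of them. On a ray that starts inward, the Lemma, (3.5) and $S_x\leq1091/11$ give

$$
f\leq\frac{1+10\,hS_x^{3/2}}{1+z_x}<300.
$$

A ray with $f>300$ was therefore emitted inside the hump with $\mu_e\geq0$. By (4.6),

$$
v_e\geq(1+z_x)f-1\geq\left(1-\tfrac1{3300}\right)(1+z_x)f.
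$$

On the LSH, $v_e^2\leq2\beta^2M_h/R_e$, so

$$
R_e\leq\frac{1.001\,h^2r_h}{(1+z_x)^2f^2}.
$$

Conservation of $C$ gives $r_oS_0\,\omega_o\sin\alpha\leq R_e\omega_e$. Together these yield (7.2).

The ratio $I_\nu/\nu^3$ of specific intensity to cubed frequency is constant along rays [14]. With $y=\sin^2\alpha$, this gives

$$
F(>E)\leq\int_0^{\sin^2\theta}f^4\,J(>E/f)\,{\rm d}y.
$$

The directions with $f\leq300$ contribute at most the last term of (7.3). In the other directions $f\leq(A^2/y)^{1/6}$. There, a photon emitted with energy $e$ can arrive above $E$ only if $y<y_e=A^2(e/E)^6$. Since

$$
\int_0^{y_e}(A^2/y)^{2/3}\,{\rm d}y=3A^2e^2/E^2,
$$

these directions contribute at most $3A^2\langle e^2\rangle\,\sigma T_{\rm LS}^4/E^2$. Here $\langle e^2\rangle=\frac{40\pi^2}{21}(k_BT_{\rm LS})^2$ is the energy-weighted mean over the Planck spectrum. This is the first term of (7.3). $\square$

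Now let $\theta\leq0.25^\circ$. By (6.1), $h\leq66.4\sin\theta<0.29$, so the theorem applies, with $A<2.8\times10^{-9}$. By (7.2), all rays with $f\geq750$ arrive within $10^{-17}$ rad of the centre. This proves, for small humps, the point-like appearance noticed numerically in Ref. [3].

Take $E=10$ keV, $k_BT_{\rm LS}=0.2585$ eV and $\sigma T_{\rm LS}^4=4.6\times10^9$ erg cm$^{-2}$ s$^{-1}$. The last term of (7.3) is a Wien tail that begins at $129\,k_BT_{\rm LS}$. The result is

$$
F(>10\ {\rm keV})\leq\left[1.4\times10^{-15}\left(\frac{\theta}{0.25^\circ}\right)^6\left(\frac{11}{1+z_x}\right)^4+10^{-35}\right]{\rm erg\ cm^{-2}\ s^{-1}}. \tag{7.4}
$$

Property (5) thus fails by more than six orders of magnitude, and no choice of $t_B(r)$ can repair this. Appendix B of Ref. [3] found the blueshifted black body to be far too intense, but that figure is per unit solid angle. The intensity grows as $f^4$, while the available solid angle shrinks as $f^{-6}$.

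## VIII. Limitations and remaining possibilities

The theorems concern the model of Ref. [3], which assumes dust, test radiation, geometric optics and last scattering at a fixed density. These assumptions become harder to justify as the hump shrinks, because emission occurs only $\tau_e\approx t_{\rm LS}(h/V)^3$ after the local BB.

In the example of Sec. V E, $f=10^6$ gives $\tau_e\approx1.6\times10^{-15}$ s, or $\omega_e\tau_e\approx25$ for Lyman $\alpha$. For much larger $f$ or much smaller $h$, the null geodesics behave as stated but geometric optics fails near the emission point. Recombination in such rapidly expanding matter has not been modelled. Nor has the back-reaction of infalling radiation, which is known to destabilise white holes [15].

Theorem 2 does not cover humps with $h>1/3$, humps at $z_x<10$, or emission brighter than thermal. It also does not cover non-Friedmannian mass and energy functions or Szekeres geometries, such as those of Ref. [7]. A blueshift model of the observed bursts has to use at least one of these possibilities.

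## IX. Conclusions

One smooth L–T hump, with a regular centre and no shell crossings, can imitate any history of blueshift in the $\Lambda$CDM background. Its profile is (5.4) and its errors are bounded by (5.2). The frequencies, burst durations and afterglow durations can be fitted simultaneously, with an arbitrarily small angular radius. In that limit the least possible height is $t_{\rm LS}$.

The obstacle that remains is brightness. In a small hump, strong blueshift requires emission at a very small areal radius, and this confines the gamma rays to a very small solid angle. By (7.4), thermally emitting humps of this class with $\theta\leq0.25^\circ$ and $z_x\geq10$ cannot be the observed GRBs.

## Appendix A: Proof of the Lemma

Let $P$ be the first point of the ray in the hump. If $P$ lies on the LSH, then $\omega_P=\omega_e$ and $R_P\leq r_h$. If the ray came from the background, then $\omega_P=\omega_e/S$ and $R_P=r_hS$ with $S\geq1$. In both cases, since $\mu_P<0$,

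$$
\mathcal E_P\leq\omega_e,\qquad C\leq R_P\,\omega_P\leq r_h\omega_e. \tag{A1}
$$

The ingoing phase ends where $\mu=0$ or, on a radial ray, at the centre. There $\mathcal E=\omega$. Afterwards $\mathcal E$ decreases and $\omega\leq\mathcal E$. It therefore suffices to bound $\mathcal E$ in the ingoing phase.

Visibility means $\delta\leq S^3$, and (3.3) gives $S\leq h^2/u^2$. Hence

$$
\delta\leq\min\{1,(h/u)^6\},\qquad \delta u^2\leq h^2\leq1/9. \tag{A2}
$$

Also, $v\leq\beta\max(u,h)$ by (3.5).

*Step 1. The ray never enters the set $\{u\geq3/4,\ \mu\leq-0.9\}$.* In this set $\delta\leq(4/9)^6<0.008$ and $v\leq\beta u$. On its boundary $\mu=-0.9$, the square bracket in (4.4) is at most

$$
1-1.5\times0.992\times0.75\times0.9/\beta<0,
$$

so $\mu$ decreases. On its boundary $u=3/4$,

$$
v+(1-3\delta)\mu\leq0.751-0.976\times0.9<0,
$$

so $u$ increases, by (4.3). A visible ray thus cannot leave the set. It could then reach neither $\mu=0$ nor the centre, where $u=0$, and so it could not escape from the hump.

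*Step 2. $R\mathcal E$ decreases wherever $\mu<-0.9$.* By Step 1, $u<3/4$ there, so $1+v\mu\geq0.249$. Equations (3.4), (4.3) and (4.5) give

$$
R\,\frac{{\rm d}\ln(R\mathcal E)}{{\rm d}t}=v+\mu+\frac{3\,\delta u^2|\mu|}{2(1+v\mu)}. \tag{A3}
$$

For $u\leq1/2$, the right-hand side is at most $0.501-0.9+(1/6)/0.499<0$. For $1/2\leq u<3/4$, Eq. (A2) gives $\delta u^2\leq h^6/u^4\leq16/729$. The right-hand side is then at most $0.751-0.9+(24/729)/0.249<0$.

*Step 3. $R\omega\leq10\,r_h\omega_e$ throughout the ingoing phase.* Where $-0.9\leq\mu\leq0$, Eqs. (4.1) and (A1) give

$$
R\omega\leq C/\sqrt{0.19}\leq2.3\,r_h\omega_e.
$$

Each interval with $\mu<-0.9$ begins either at $P$ or at $\mu=-0.9$. At its beginning, therefore, $R\mathcal E\leq R\omega\leq2.3\,r_h\omega_e$. By Step 2, on the whole interval

$$
R\omega=\frac{R\mathcal E}{1+v\mu}\leq\frac{2.3}{0.249}\,r_h\omega_e<10\,r_h\omega_e.
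$$

Finally, (4.5) and Step 3 give ${\rm d}\mathcal E/{\rm d}t\leq4\pi\rho_{\rm LS}R\omega\leq15\,hH\omega_e$. The ingoing phase lasts less than $t_x$. With (A1), this proves (4.7). $\square$

## Appendix B: The near-side rays of Ref. [3]

Table II of Ref. [3] lists near-side rays R1–R3 that arrive redshifted. This does not conflict with Sec. V. Inserting their tabulated starting points into the profile of Model 3 gives $\tau\approx2t_{\rm LS}$, so these rays began well after last scattering.

Ray R2 provides a check of (4.8). We use the units and scale factor of Ref. [3], with time counted from the background BB. Spatial curvature is negligible inside that hump, and $M=3.375\times10^{-6}$ is practically constant along this ray, so $I\approx0$.

The ray starts at $t=4.555\times10^{-5}$ with $\tau=1.089\times10^{-5}$. Thus $v_e=(4M/3\tau)^{1/3}=0.745$. With $R=2M/v^2$, the equation ${\rm d}R/{\rm d}t=1+v$ integrates to

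$$
t=4M\left[\frac1{2v^2}-\frac1v+\ln\frac{1+v}v\right]+{\rm const}.
$$

The ray reaches the background, where $\tau=t$, at $t_x=6.34\times10^{-5}$ with $v_x=0.414$. Equation (4.8) gives $\Gamma=1.234$. Between $t_x$ and the tabulated arrival time, the background scale factor grows from $2.624\times10^{-3}$ to $0.4218$. Hence $1+z=160.8/1.234=130.3$, against the tabulated $130.439$.
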